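\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\Em}{\e_\mu}
\newcommand{\D}{{\mathrm d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator\cov{cov}
\DeclareMathOperator\Leb{Leb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Sharp robust bounds in multivariate extremes for all radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robust bounds on multivariate tail probabilities are obtained by maximizing an expectation over an $L^2$-neighborhood of a reference model under moment constraints. The square-root bound of Engelke and Ivanovs solves this problem for sufficiently small radii only, and in some models for none. We treat all radii. We give a closed-form bound which is strictly smaller whenever the square-root bound is not exact, and which removes its error to first order. We complement it by a dimension-free lower bound with the best possible constant. Furthermore, we construct an explicit sequence of bounds that starts at the square-root bound and decreases to the exact value, without additional assumptions. The limit cannot be avoided: no formula built from finitely many expectations is exact for all models, even for the bivariate extremal coefficient.
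\end{abstract}

\subjclass[2020]{Primary 60G70, 62G32, 62G35}
\keywords{Extremal dependence, Pickands' function, model misspecification, robust bounds, moment constraints, convex optimization}

\maketitle

\section{Introduction}

A parametric model fitted to data is never exactly right, and confidence intervals computed within the parametric family ignore this source of error. The issue is most acute for rare events, where conclusions rest on the model much more than on the observations. One remedy is to report the worst value of the quantity of interest over a set of plausible distributions; see~\cite{BHM} for univariate tails and~\cite{EI,YSC} for extremal dependence. In practice such a worst case is often replaced by a simpler expression, and one would then like to know what is lost and how to recover it.

For a random vector $(X,\bs Y^\top)=(X,Y_1,\ldots,Y_{d-1})$ and a radius $\delta>0$, Engelke and Ivanovs~\cite{EI} introduced the problem
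\begin{equation}\label{eq:problem}
V_\mu(\delta)=\sup_{\p'\ll\mu}\{\e'X:\ \Em(L'-L)^2\leq\delta,\ \e'\bs Y=\e\bs Y\},
\end{equation}
where $L$ and $L'$ are the densities of the reference model $\p$ and of the alternative $\p'$ with respect to a dominating probability measure~$\mu$. Their main result \cite[Thm.\ 2]{EI} is the \emph{square-root bound}
\begin{equation}\label{eq:sqrt}
V_\mu(\delta)\leq\e X+\sigma\sqrt\delta,\qquad \sigma^2=\frac{\det\{\Sigma_\mu(X,\bs Y)\}}{\det\{\Sigma_\mu(\bs Y)\}},
\end{equation}
with $\Sigma_\mu(\cdot)$ denoting the covariance matrix under~$\mu$. Let $U$ be the standardized residual of the linear regression of $X$ on $\bs Y$ under~$\mu$. Equality holds in~\eqref{eq:sqrt} if and only if the \emph{pseudo-density} $\widehat L=L+\sqrt\delta\,U$ is non-negative. This confines $\delta$ to an interval $[0,\delta^*]$, which may be a single point. For $\delta>\delta^*$ the accuracy of~\eqref{eq:sqrt} is assessed in~\cite{EI} by numerical examples, and the exact value requires solving $d+1$ non-linear equations.

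The same problem arises in asset pricing as the good-deal bound of Cochrane and Sa\'a-Requejo~\cite{CS}, who solve it explicitly when positivity is slack and through a dual program otherwise; see also~\cite{HJ,Cerny} for the effect of positivity on variance bounds. Christensen and Connault~\cite{CC} reduce the analogous problem for general $\phi$-divergences to a finite-dimensional convex program. Explicit results beyond $\delta^*$ are available for $\mu=\p$ without moment constraints. De Bock~\cite{DB} gives the exact value on a finite state space, and Duchi and Namkoong~\cite[Thm.\ 1]{DN} show, for an empirical reference measure, that the error in~\eqref{eq:sqrt} is at most $\delta$ times the length of the range of~$X$. For asymptotic expansions we refer to~\cite{DGN}.

In this paper we give explicit results for all $\delta$, any $\mu$ and any number of constraints. Firstly, the radius in~\eqref{eq:sqrt} can be reduced by the amount by which the pseudo-density fails to be a density:
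\begin{equation}\label{eq:intro_upper}
V_\mu(\delta)\leq\e X+\sigma\sqrt{\delta-\eta},\qquad\eta=\Em(\widehat L_-)^2;
\end{equation}
see Theorem~\ref{thm:upper}, which also contains a stronger version. This is the best bound in terms of $\e X,\sigma,\delta$ and $\eta$, and for $L>0$ it accounts for the entire error of~\eqref{eq:sqrt} to first order as $\delta\downarrow0$. Secondly, Theorem~\ref{thm:lower} provides the reverse inequality
\begin{equation}\label{eq:intro_lower}
V_\mu(\delta)\geq\e X+\phi_p(\delta^{p/2-1}m_p)\,\sigma\sqrt\delta,\qquad p>2,
\end{equation}
where $m_p$ is a standardized one-sided moment of order~$p$ and $\phi_p$ is an explicit function. This function does not depend on the dimension and cannot be increased at any point. For instance, $\phi_4(1)=5/(3\sqrt3)$, so the exact increment $V_\mu(\delta)-\e X$ is more than $96\%$ of $\sigma\sqrt\delta$ whenever $\delta m_4\leq1$. We are not aware of~\eqref{eq:intro_upper} or~\eqref{eq:intro_lower} in the literature, even without moment constraints.

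Thirdly, the correction can be repeated. Theorem~\ref{thm:exact} gives a recursion, involving no optimization and no equations to solve, that produces robust bounds
\[
\e X+\sigma\sqrt\delta=V_0\geq V_1\geq V_2\geq\cdots\ \downarrow\ V_\mu(\delta)
\]
for every $\delta>0$, under exactly the assumptions of~\cite[Thm.\ 2]{EI}. For tail probabilities in any dimension, and spectral distributions with a density, the convergence is geometric unless the exact bound is trivial. The ideal extension of~\eqref{eq:sqrt} would be a finite formula of the same kind that is exact for all~$\delta$. Theorem~\ref{thm:nogo} shows that there is none.

Section~\ref{sec:prelim} fixes the notation and recalls the link to multivariate extremes. The sequence $V_n$ is studied in Section~\ref{sec:convex}, and the bounds \eqref{eq:intro_upper} and \eqref{eq:intro_lower} are derived in Section~\ref{sec:simple}. In Section~\ref{sec:pickands} we apply the results to extremal dependence and prove the impossibility of a finite formula. The Appendix contains the models showing optimality and the evaluation of~$\phi_4$.

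\section{Preliminaries and the setup}\label{sec:prelim}

\subsection{Projections and the feasible set}
As in~\cite[Thm.\ 2]{EI}, we assume throughout that $X,Y_i,L\in L^2_\mu$ and that $\Sigma_\mu(X,\bs Y)$ is invertible. The case $d=1$ of no constraints is included. We write $\ip fg=\Em(fg)$ and $\|f\|^2=\ip ff$, so that $\e f=\ip Lf$. Relations between random variables are meant $\mu$-a.s., and $x_\pm=\max(\pm x,0)$.

Let $\cY$ be the span of $1,Y_1,\ldots,Y_{d-1}$ and let $\cE$ be the span of $\cY$ and~$X$. Denote the orthogonal projections onto these spaces by $\Pi_0$ and $\Pi$, and put $Q=I-\Pi_0$ and $R=I-\Pi$. For $W\in L^2_\mu$ we have
\begin{gather*}
\Pi_0W=\Em W+\cov_\mu(W,\bs Y)\Sigma_\mu(\bs Y)^{-1}(\bs Y-\Em\bs Y),\\
\sigma_W^2:=\|QW\|^2=\det\{\Sigma_\mu(W,\bs Y)\}/\det\{\Sigma_\mu(\bs Y)\},
\end{gather*}
the latter by the Schur complement formula. Thus $\sigma=\sigma_X>0$, $U=QX/\sigma$ and $QW=RW+\ip UWU$. Substituting $L'=L+h$ in~\eqref{eq:problem} gives
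\begin{equation}\label{eq:K}
V_\mu(\delta)=\e X+\sigma t^*,\qquad t^*=\max_{h\in\cK}\ip hU,
\end{equation}
where
\[
\cK=\{h\in L^2_\mu:\ \Pi_0h=0,\ L+h\geq0,\ \|h\|^2\leq\delta\}.
\]
The maximum is attained because $\cK$ is weakly compact, and $0\leq t^*\leq\sqrt\delta$. All results below apply to the minimization problem upon replacing $X$ by~$-X$.

Define the \emph{leverage} of an event $B$ by
\[
\gamma(B)=\sup\{\Em(f^2\ind_B):f\in\cE,\ \|f\|\leq1\}\in[0,1].
\]
It is subadditive, and $\gamma(B)<1$ if and only if no non-zero $f\in\cE$ vanishes on~$B^c$. If $J^2$ is the sum of squares of an orthonormal basis of $\cE$, then $|f|\leq\|f\|J$ for $f\in\cE$. Hence $\gamma(B)\leq\Em(J^2\ind_B)$, which tends to $0$ as $\mu(B)\to0$. Testing against unit vectors of $\cE$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:lev}
\begin{aligned}
\|\Pi W\|&\leq\sqrt{\gamma(B)}\,\|W\|&&\text{if }W=0\text{ on }B^c,\\
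\|\Pi W\|&\leq\gamma(B)\|g\|&&\text{if }|W|\leq|g|\ind_B\text{ with }g\in\cE.
\end{aligned}
\end{equation}

\subsection{Spectral distributions}
Let $\bs Z$ be a $d$-dimensional regularly varying vector with unit Pareto marginal tails. Then, for $z_1,\ldots,z_d>0$,
\begin{equation}\label{eq:tail}
t\,\p(\exists i:Z_i>tz_i)\to d\,\e\Big(\max_{i=1}^d\frac{Y_i}{z_i}\Big),\qquad t\to\infty,
\end{equation}
where $(Y_1,\ldots,Y_d)$ lies in the unit simplex and satisfies $\e Y_i=1/d$; see~\cite[Ch.\ 6]{Resnick} and~\cite[Sec.\ 2.2]{EI}. Its law is the \emph{spectral distribution}. Robust bounds on the limit in~\eqref{eq:tail} correspond to~\eqref{eq:problem} with $X=\pm\max_iY_i/z_i$ and $\mu$ concentrated on the simplex, the constraint on $Y_d$ being redundant. For $d=2$ we write $Y=Y_1$ and use Pickands' function
\begin{equation}\label{eq:pickands}
A(z)=\e X(z),\qquad X(z)=2\{(1-z)Y\vee z(1-Y)\},\qquad z\in(0,1).
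\end{equation}
The number $2A(1/2)$ is the extremal coefficient.

\section{Convex optimization and the exact value}\label{sec:convex}

\subsection{Shifted square-root bounds}
Let $W\in L^2_\mu$ be non-negative. Every $h\in\cK$ satisfies $\ip{L+h}W\geq0$, and therefore lies in the ball with center $QW$ and radius
\[
r_W=\sqrt{\delta+2\e W+\sigma_W^2}.
\]
Maximizing $\ip hU$ over this ball gives the value and the pseudo-density
\[
t_W=r_W+\ip UW,\qquad \widehat L_W=L+QW+r_WU=L+t_WU+RW.
\]
The choice $W=0$ returns~\eqref{eq:sqrt}. We will often use the function
\begin{equation}\label{eq:Psi}
\Psi(t,W)=t^2-\delta-2\ip{L+tU}W-\|RW\|^2=(t-t_W)(t-t_W+2r_W),
\end{equation}
where both expressions equal $(t-\ip UW)^2-r_W^2$. Since $r_W>|\ip UW|$, the last factor is positive for $t\geq0$, and then $\Psi(t,W)$ has the sign of $t-t_W$.

The following lemma is a form of Lagrangian duality, cf.~\cite{CS,CC}. We prove it directly, because the infimum is not assumed to be attained.

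\begin{lemma}\label{lem:dual}
For all non-negative $W\in L^2_\mu$ and all $h\in\cK$,
\begin{equation}\label{eq:identity}
2r_W(t_W-\ip hU)=\|\widehat L_W-L-h\|^2+(\delta-\|h\|^2)+2\ip{L+h}W.
\end{equation}
Moreover, $t^*=\inf_{W\geq0}t_W$.
\end{lemma}
\begin{proof}
Using $\ip h{QW}=\ip hW$ we expand
\[
\|r_WU+QW-h\|^2=r_W^2+2r_W(\ip UW-\ip hU)+\sigma_W^2-2\ip hW+\|h\|^2.
\]
Substituting $\sigma_W^2=r_W^2-\delta-2\e W$ gives~\eqref{eq:identity}. All terms on its right hand side are non-negative, and so $t^*\leq t_W$.

If $t^*=\sqrt\delta$ then $W=0$ attains the infimum. Otherwise take $t\in(t^*,\sqrt\delta]$. The convex, weakly compact set
\[
\{L+tU+f:\ \Pi f=0,\ \|f\|^2\leq\delta-t^2\}
\]
does not meet the closed cone of non-negative functions, since otherwise $tU+f\in\cK$. Strict separation yields $W\geq0$ whose inner product with the elements of this set has a negative supremum, that is,
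\[
c:=-\ip{L+tU}W>\sqrt{\delta-t^2}\,\|RW\|.
\]
Hence $\Psi(t,\lambda W)=t^2-\delta+2\lambda c-\lambda^2\|RW\|^2$ is positive for $\lambda=c/\|RW\|^2$, or for large $\lambda$ if $RW=0$. This means that $t_{\lambda W}<t$.
\end{proof}

\subsection{An explicit sequence of bounds}
Starting from $W_0=0$, define
\begin{equation}\label{eq:recursion}
\begin{aligned}
r_n&=\sqrt{\delta+2\e W_n+\frac{\det\{\Sigma_\mu(W_n,\bs Y)\}}{\det\{\Sigma_\mu(\bs Y)\}}},\\
V_n&=\e X+\sigma\{r_n+\Em(UW_n)\},\\
W_{n+1}&=(L+r_nU-\Pi_0W_n)_-.
\end{aligned}
\end{equation}
For $n\geq1$ the variable $W_n$ is the negative part of the sum of $L$ and an affine function of $(X,\bs Y^\top)$. Thus only $d+1$ coefficients are carried along, and each step requires $d+3$ integrals.

\begin{theorem}\label{thm:exact}
For every $\delta>0$ it holds that $V_0=\e X+\sigma\sqrt\delta$ and
\[
V_n\downarrow V_\mu(\delta)\qquad\text{as }n\to\infty.
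\]
Moreover, $V_{n+1}<V_n$ unless $V_n=V_\mu(\delta)$.
\end{theorem}

The recursion is a variant of Uzawa's method~\cite{AHU} in which the level $t$ is reset at every step, and~\eqref{eq:step} below is the standard inequality for a projected gradient step; see, e.g.,~\cite[Lem.\ 2.3]{BT}.

\begin{proof}
Write $t_n=t_{W_n}$ and $\widehat L_n=\widehat L_{W_n}$. Then $V_n=\e X+\sigma t_n$, where $t_0=\sqrt\delta$ and $t_n\geq t^*\geq0$ by Lemma~\ref{lem:dual}. Note that $W_{n+1}=(W_n-\widehat L_n)_+$ is the projection of $W_n-\widehat L_n$ onto the non-negative cone. Therefore, for every $W\geq0$,
\[
-\ip{\widehat L_n}{W-W_{n+1}}\leq\ip{W_{n+1}-W_n}{W-W_{n+1}}.
\]
Since $\Psi(t_n,W_n)=0$, we also have
\[
\Psi(t_n,W)=-2\ip{\widehat L_n}{W-W_n}-\|R(W-W_n)\|^2.
\]
Applying this to $W$ and to $W_{n+1}$ we find
\begin{align}
\Psi(t_n,W)-\Psi(t_n,W_{n+1})&\leq-2\ip{\widehat L_n}{W-W_{n+1}}+\|W_{n+1}-W_n\|^2\nonumber\\
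&\leq\|W-W_n\|^2-\|W-W_{n+1}\|^2.\label{eq:step}
\end{align}

The choice $W=W_n$ gives $\Psi(t_n,W_{n+1})\geq\|W_{n+1}-W_n\|^2$. Thus $t_{n+1}\leq t_n$, and equality forces $W_{n+1}=W_n$. In that case $\widehat L_n\geq0$ and $\widehat L_nW_n=0$. For $h=\widehat L_n-L$ the relation $\|h-QW_n\|^2=r_n^2$ reads $\|h\|^2=\delta+2\ip{\widehat L_n}{W_n}=\delta$. Hence $h\in\cK$ and $t_n=\ip hU\leq t^*$, which proves the last statement.

It remains to identify the limit. We claim that for all $W\geq0$ and $n\geq0$,
\begin{equation}\label{eq:rate}
t_n\leq t_W+\frac{(\|W\|+3\sqrt\delta)^2}{2(n+1)r_W}.
\end{equation}
We may assume that $t_n\geq t_W$. Put $\rho=\max_{1\leq j\leq n+1}\|W_j-W\|$. For $j\leq n$, formula~\eqref{eq:Psi} shows that $\Psi(t_j,W)\geq2r_W(t_n-t_W)$ and
\begin{align*}
\Psi(t_j,W_{j+1})&=(t_j-t_{j+1})(t_j+t_{j+1}-2\ip U{W_{j+1}})\\
&\leq t_j^2-t_{j+1}^2+2(t_j-t_{j+1})(\|W\|+\rho).
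\end{align*}
Summing~\eqref{eq:step} over the steps $0,\ldots,k$ with $k\leq n$, and writing $c=\|W\|+\sqrt\delta$, we get
\[
2(k+1)r_W(t_n-t_W)+\|W-W_{k+1}\|^2\leq c^2+2\sqrt\delta\rho.
\]
In particular $\rho^2\leq c^2+2\sqrt\delta\rho$, and so $\rho\leq c+2\sqrt\delta$. The right hand side is then at most $(c+2\sqrt\delta)^2$, and $k=n$ gives~\eqref{eq:rate}. Consequently $\lim t_n\leq t_W$ for all $W\geq0$, and Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\subsection{Speed of convergence}
The next result gives an explicit rate for all radii, and a geometric rate in the non-degenerate case. Its first part uses the condition
\begin{equation}\label{eq:M}
|\ell|\leq M\|\ell\|L\qquad\text{for all }\ell\in\cY,
\end{equation}
which holds for some $M<\infty$ if $\mu=\p$ and $\bs Y$ is bounded.

\begin{theorem}\label{thm:speed}
Let $\delta>0$.
\begin{itemize}
\item[(i)] If~\eqref{eq:M} holds, then $V_n-V_\mu(\delta)\leq\sigma\sqrt\delta\,(4+M\sqrt\delta)/\sqrt{n+1}$ for all~$n$.
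\item[(ii)] If some optimal density $L^*$ satisfies $\gamma^*=\gamma(\{L^*=0\})<1$, that is, $1,X,Y_1,\ldots,Y_{d-1}$ are linearly independent on $\{L^*>0\}$, then
\[
\limsup_{n\to\infty}\{V_n-V_\mu(\delta)\}^{1/n}\leq(\gamma^*)^2.
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i) Put $C=4+M\sqrt\delta$ and $a=\sqrt{\delta(n+1)}/C$. We may assume that $a\geq\sqrt\delta$, since otherwise the claim follows from $t_n-t^*\leq\sqrt\delta$. Take any $W\geq0$ with $t_W\leq\sqrt\delta$. From~\eqref{eq:identity} with $h=0$ we get $\e W\leq\sqrt\delta\,r_W$, and~\eqref{eq:M} implies $\|\Pi_0W\|\leq M\e W$. Hence $\|W\|\leq(1+M\sqrt\delta)r_W$.

Let $\lambda=\min(1,a/r_W)$. If $\lambda<1$, then concavity of $\Psi(t,\cdot)$ gives
\[
\Psi(t,\lambda W)\geq2\lambda r_W(t-t_W)-\delta=2a(t-t_W)-\delta,\qquad t\geq t_W.
\]
So in either case $t_{\lambda W}\leq t_W+\delta/(2a)$. Furthermore, $s=\max(\sqrt\delta,\lambda r_W)$ satisfies $s\leq a$, $s\leq r_{\lambda W}$ and $\|\lambda W\|+3\sqrt\delta\leq Cs$. Applying~\eqref{eq:rate} to $\lambda W$ we obtain
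\[
t_n\leq t_W+\frac\delta{2a}+\frac{C^2a}{2(n+1)}=t_W+C\sqrt{\frac\delta{n+1}},
\]
and it is left to take the infimum over~$W$.

(ii) Write $h^*=L^*-L$ and $e_n=t_n-t^*$, so that $e_n\to0$. By~\eqref{eq:identity},
\begin{equation}\label{eq:error}
2r_ne_n=e_n^2+\|R(W_n-h^*)\|^2+(\delta-\|h^*\|^2)+2\ip{L^*}{W_n},
\end{equation}
where $\sqrt\delta\leq r_n\leq\sqrt\delta+\|W_n\|$.

First we show that $W_n$ converges. Suppose that $\|W_n\|\to\infty$ along a subsequence. Then $w_n=W_n/\|W_n\|$ satisfies $Rw_n\to0$ and $\ip{L^*}{w_n}\to0$ by~\eqref{eq:error}. As $\cE$ has finite dimension, a further subsequence converges to a non-negative unit vector of $\cE$ which vanishes on $\{L^*>0\}$, a contradiction. Thus $W_n$ is bounded and the left hand side of~\eqref{eq:error} tends to~$0$. It follows that $\|h^*\|^2=\delta$, that $RW_n\to Rh^*$, and that the sequence $W_n$ is relatively compact with all limit points vanishing on $\{L^*>0\}$. Two limit points differ by an element of $\cE$ and so must coincide. Denote the limit by~$W^*$.

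Next, $W_{n+1}=(L+g_n)_-$ with
\[
g_n=r_nU-\Pi_0W_n=t_nU-\Pi W_n\ \to\ g^*=t^*U-\Pi W^*.
\]
Here $L+g^*=L^*-W^*$, and hence $L^*=(L+g^*)_+$ and $W^*=(L+g^*)_-$. For real $x,y$ one has $(x_--y_-)^2+2y_+x_-\leq(x-y)^2$. Together with~\eqref{eq:error} and $e_{n+1}\leq\sqrt\delta\leq r_{n+1}$ this yields
\begin{equation}\label{eq:quadratic}
\sqrt\delta\,e_{n+1}\leq\|g_n-g^*\|^2.
\end{equation}
Moreover, $|W_{n+1}-W^*|\leq|g_n-g^*|\ind_{B_n}$ for $B_n=\{L^*=0\}\cup\{L+g_n<0\}$. Since $\mu(L+g^*>0,\,L+g_n<0)\to0$, we have $\gamma(B_n)\to\gamma^*$. By~\eqref{eq:lev} and~\eqref{eq:quadratic},
\[
\|g_{n+1}-g^*\|\leq e_{n+1}+\gamma(B_n)\|g_n-g^*\|\leq(\gamma^*+o(1))\|g_n-g^*\|.
\]
Another application of~\eqref{eq:quadratic} gives the result.
\end{proof}

\begin{remark}
Under~\eqref{eq:M} the recursion also produces lower bounds, and thus a stopping rule. Let $\ell_n=\Pi_0(W_{n+1}-W_n)$ and $h_n=r_nU+QW_{n+1}$. Then $h_n=g_n+W_{n+1}-\ell_n\geq-(1+M\|\ell_n\|)L$, and so
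\[
V_\mu(\delta)\geq\e X+\frac{\sigma\ip{h_n}U}{\max\{1+M\|\ell_n\|,\ \|h_n\|/\sqrt\delta\}}.
\]
In the setting of~(ii) we have $\ell_n\to0$ and $h_n\to h^*$, so that these bounds also converge to~$V_\mu(\delta)$.
\end{remark}

\section{Robust bounds in closed form}\label{sec:simple}

\subsection{Correcting the square-root bound}
Let $N=\widehat L_-$ be the negative part of the pseudo-density $\widehat L=L+\sqrt\delta\,U$, and recall that $\eta=\Em N^2$. If $\eta=0$ then $\sqrt\delta\,U\in\cK$ and~\eqref{eq:sqrt} is exact. We also put
\[
\Gamma(\rho)=\sup\{\gamma(\{L+g<0\}):g\in\cE,\ \|g\|\leq\rho\}.
\]

\begin{theorem}\label{thm:upper}
Let $\delta>0$.
\begin{itemize}
\item[(i)] If $\eta>0$, then there are angles $0\leq\beta<\alpha\leq\pi/2$ with
\[
\sin\alpha=\frac{\e N+\eta}{\sigma_N\sqrt\delta},\qquad\sin\beta=\frac{\e N}{\sigma_N\sqrt\delta},
\]
and
\[
V_\mu(\delta)\leq\e X+\sigma\sqrt\delta\cos(\alpha-\beta)\leq\e X+\sigma\sqrt{\delta-\eta}.
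\]
\item[(ii)] If $\gamma\in[0,1)$ satisfies $\Gamma(\sqrt\delta/(1-\gamma))\leq\gamma$, then
\[
V_\mu(\delta)\geq\e X+\sigma\sqrt{\Big(\delta-\frac\eta{1-\gamma}\Big)_+}.
\]
In particular, if $L>0$ then the error of the square-root bound is
\begin{equation}\label{eq:gap}
\e X+\sigma\sqrt\delta-V_\mu(\delta)=(1+o(1))\frac{\sigma\eta}{2\sqrt\delta},\qquad\delta\downarrow0.
\end{equation}
\item[(iii)] For every $d$ and $\eta_0\in(0,\delta)$ there are models with $\mu=\p$ along which $\eta\to\eta_0$ and $\{V_\mu(\delta)-\e X\}/\sigma\to\sqrt{\delta-\eta_0}$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We begin with an elementary fact. If $u,w$ are unit vectors and $0\leq\beta\leq\alpha\leq\pi/2$, then
\begin{equation}\label{eq:angle}
\ip uw=\sin\alpha,\quad\|h\|\leq\sqrt\delta,\quad\ip hw\leq\sqrt\delta\sin\beta
\quad\Longrightarrow\quad\ip hu\leq\sqrt\delta\cos(\alpha-\beta).
\end{equation}
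Indeed, write $\ip hw=\sqrt\delta\sin\theta$ with $\theta\in[-\pi/2,\beta]$. The Cauchy--Schwarz inequality in the orthogonal complement of $w$ gives $\ip hu\leq\sqrt\delta\cos(\alpha-\theta)$, and $\alpha-\beta\leq\alpha-\theta\leq\pi$.

From $\ip{\widehat L}N=-\eta$ we get $\sqrt\delta\ip U{QN}=-(\e N+\eta)<0$. Thus $\sigma_N>0$, the unit vector $w=-QN/\sigma_N$ satisfies $\ip Uw=\sin\alpha$, and the angles are well defined. For $h\in\cK$ the inequality $\ip{L+h}N\geq0$ reads $\ip hw\leq\sqrt\delta\sin\beta$, so~\eqref{eq:angle} gives the first bound. The second follows from $\sigma_N\leq\sqrt\eta$ and
\[
\sin(\alpha-\beta)\geq\sin\alpha-\sin\beta=\frac\eta{\sigma_N\sqrt\delta}\geq\sqrt{\eta/\delta}.
\]

(ii) We may assume that $t^2=\delta-\eta/(1-\gamma)$ for some $t>0$. On the ball of radius $\rho=\sqrt\delta/(1-\gamma)$ in $\cE$ consider the map $\Phi(g)=tU-\Pi(L+g)_-$. For $g,g'$ in this ball,
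\[
(L+g)_--(L+g')_-=-\int_0^1(g-g')\ind_{\{L+g'+s(g-g')<0\}}\,\D s,
\]
and so $\Phi$ is $\gamma$-Lipschitz by~\eqref{eq:lev}. As $\|\Phi(0)\|+\gamma\rho\leq\rho$, it maps the ball into itself and has a fixed point~$g$. Put $W=(L+g)_-$ and $h=g+W=tU+RW$. Then $\Pi_0h=0$ and $L+h=(L+g)_+\geq0$. Furthermore, $\ip{L+h}W=0$ and $(L+tU)_-\leq N$, whence
\[
\|RW\|^2=-\ip{L+tU}W\leq\sqrt\eta\,\|W\|.
\]
By~\eqref{eq:lev} we have $\|RW\|^2\geq(1-\gamma)\|W\|^2$, and therefore $\|RW\|^2\leq\eta/(1-\gamma)$. Thus $\|h\|^2\leq\delta$, so that $h\in\cK$ and $t^*\geq t$.

If $L>0$, then $\Gamma(\rho)\leq\Em(J^2\ind_{\{L<\rho J\}})\to0$ as $\rho\downarrow0$. For small $\delta$ we may hence take $\gamma=\Gamma(2\sqrt\delta)\leq1/2$, and together with~(i) this gives $\delta-(t^*)^2=(1+o(1))\eta$. Finally, $\eta\leq\delta\,\Gamma(\sqrt\delta)=o(\delta)$, and~\eqref{eq:gap} follows.

Part (iii) is proved in Appendix~\ref{app:models}.
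\end{proof}

The following example shows that the lower bound in~(ii) has to involve the joint law of $X$ and $\bs Y$, even when they are uncorrelated.

\begin{example}\label{ex:pin}
Let $\mu=\p$, let $X$ be standard normal with density $\varphi$, and take the single constraint $Y=\ind_{\{X<-k\}}+\varphi(k)X$ with $k>0$. Then $\cov(X,Y)=0$, so that $U=X$ and neither $\sigma$ nor $\eta$ depends on~$k$. But every $h\in\cK$ satisfies
\[
\varphi(k)\ip hX=-\e(h\ind_{\{X<-k\}})\leq\p(X<-k)\leq\varphi(k)/k.
\]
Hence $V_\p(\delta)\leq1/k$ for all~$\delta$, whereas the square-root bound equals~$\sqrt\delta$.
\end{example}

\subsection{The optimal reverse inequality}
For $p>2$ define
\[
m_p=\sup_{\ell\in\cY}\frac{\Em\{(X-\ell)_-^p\,L^{2-p}\}}{\|X-\ell\|^p},
\]
where the integrand is $0$ on $\{X\geq\ell\}$. If $\mu=\p$, then $m_4$ is a one-sided kurtosis maximized over all control variates, and $m_p<\infty$ whenever $X$ and $\bs Y$ have finite moments of order~$p$. For $\kappa>0$ let
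\begin{equation}\label{eq:phi}
\phi_p(\kappa)=\min\Big\{qy+\sqrt{(1-q)(1-qy^2)}:\ 0\leq y\leq1,\ q=\kappa y^{p-2}\leq1\Big\}.
\end{equation}

\begin{theorem}\label{thm:lower}
Let $p>2$ and $\delta,\kappa>0$. If $\delta^{p/2-1}m_p\leq\kappa$, then
\[
\e X+\phi_p(\kappa)\,\sigma\sqrt\delta\leq V_\mu(\delta)\leq\e X+\sigma\sqrt\delta.
\]
For every $d$, $p$ and $\kappa$, the constant $\phi_p(\kappa)$ is the largest for which the left inequality holds for all such models and radii.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dual} it suffices to show that $t_W\geq\phi_p(\kappa)\sqrt\delta$ for each $W\geq0$. Let $g=r_WU-\Pi_0W$. This is a positive multiple of $X-\ell$ for some $\ell\in\cY$, and $\|g\|\geq r_W$. From~\eqref{eq:identity} with $h=0$,
\[
2r_Wt_W=\delta+\Em\{(g+W)^2+2LW\}\geq\delta+\|g\|^2-\|(L+g)_-\|^2,
\]
because $w^2+2w(L+g)\geq-(L+g)_-^2$ for $w\geq0$. Write $\|g\|=x\sqrt\delta$ and $f=g/\|g\|$, and put
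\[
\xi=(\sqrt\delta f_-/L)^{p-2},\qquad G(s)=\big(x-s^{-1/(p-2)}\big)_+^2,\qquad G(0)=0,
\]
with $\xi=0$ on $\{f\geq0\}$. Then $(L+g)_-^2=\delta f^2G(\xi)$. Under the probability measure $\D\nu=f^2\D\mu$ we have $\e_\nu\xi\leq\kappa$, and since $t_W\geq0$ and $r_W\leq\|g\|$,
\begin{equation}\label{eq:tW}
\frac{t_W}{\sqrt\delta}\geq\frac{1+x^2-\e_\nu G(\xi)}{2x}.
\end{equation}

We bound $\e_\nu G(\xi)$ by the classical method of concave majorants. In the variable $y=s^{-1/(p-2)}$ the ratio $G(s)/s=y^{p-2}(x-y)_+^2$ is maximal at $y_0=(p-2)x/p$, that is, at $s_0=y_0^{2-p}$. In particular $G'(s_0)=G(s_0)/s_0$. The derivative $G'(s)=2y^{p-1}(x-y)/(p-2)$ is positive and increasing in $y\in(0,y_0]$, so $G$ is increasing and concave on $[s_0,\infty)$. Hence the function $\overline G$ equal to $sG(s_0)/s_0$ on $[0,s_0]$ and to $G$ on $[s_0,\infty)$ is an increasing concave majorant of~$G$. By Jensen's inequality,
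\[
\e_\nu G(\xi)\leq\overline G(\kappa)=q(x-y)^2,
\]
where now $y=\min(y_0,\kappa^{-1/(p-2)})<x$ and $q=\kappa y^{p-2}\leq1$.

If $y\geq1$, then $q(x-y)^2\leq(x-1)^2$, and the right hand side of~\eqref{eq:tW} is at least $1\geq\phi_p(\kappa)$. If $y<1$, it is at least
\[
qy+\frac{(1-qy^2)+(1-q)x^2}{2x}\geq qy+\sqrt{(1-q)(1-qy^2)}\geq\phi_p(\kappa).
\]
The upper bound is $t^*\leq\sqrt\delta$, and optimality is shown in Appendix~\ref{app:models}.
\end{proof}

As $\kappa\downarrow0$, the expression in~\eqref{eq:phi} equals $1-q(1-y)^2/2+O(\kappa^2)$ uniformly in~$y$. Therefore
\[
1-\phi_p(\kappa)\sim\frac{2(p-2)^{p-2}}{p^p}\,\kappa,
\]
which is $\kappa/32$ for $p=4$. In this case the minimum can be evaluated for all $\kappa$, see Appendix~\ref{app:phi}:
\begin{equation}\label{eq:phi4}
\phi_4(\kappa)=\frac{\min\{1,(2-s)\sqrt s\}}{\sqrt\kappa},\qquad s=\frac{2-\sqrt{(4-3\kappa)_+}}3.
\end{equation}
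Example~\ref{ex:pin} shows that the supremum over $\ell$ in the definition of $m_p$ cannot be replaced by its value at $\ell=\Pi_0X$.

\section{Bounds on extremal dependence}\label{sec:pickands}

We now turn to the tail probabilities in~\eqref{eq:tail}. Any spectral distribution satisfies $\e\max_iY_i/z_i\geq\max_i1/(dz_i)$, with equality under complete dependence. We call a robust bound \emph{trivial} if it equals this value.

\begin{corollary}\label{cor:extremes}
Let $X=\pm\max_iY_i/z_i$ and $\delta>0$.
\begin{itemize}
\item[(i)] If $\mu=\p$, then Theorem~\ref{thm:speed}(i) holds with $M^2=1+1/\lambda_0$, where $\lambda_0$ is the smallest eigenvalue of $\Sigma_\p(\bs Y)$.
\item[(ii)] If $\bs Y$ has a Lebesgue density under $\mu$, then $V_n\to V_\mu(\delta)$ geometrically fast, unless the exact robust bound is trivial.
\end{itemize}
\end{corollary}
\begin{proof}
For $\ell=b+\bs c^\top(\bs Y-\e\bs Y)$ we have $\|\ell\|^2\geq b^2+\lambda_0|\bs c|^2$, and $|\bs Y-\e\bs Y|\leq1$ on the simplex. This gives~(i).

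For~(ii), suppose that a non-zero element of $\cE$ vanishes on $\{L^*>0\}$. Hyperplanes are $\mu$-null, so $\max_jY_j/z_j$ coincides on this set with an affine function of~$\bs Y$. For some $i$ it also coincides with $Y_i/z_i$ on a subset of positive measure, and then the affine function must be $Y_i/z_i$. Hence the exact bound equals $\Em(L^*Y_i)/z_i=1/(dz_i)$, and so it is trivial. In all other cases Theorem~\ref{thm:speed}(ii) applies.
\end{proof}

\subsection{Illustration of the bounds}
We give two examples for Pickands' function~\eqref{eq:pickands}. The first compares the bounds in a case where the exact value is known.

\begin{example}
Let $Y$ be uniform on $[0,1]$ and take $\mu=\p$ and $z=1/2$. Then $A(z)=3/4$, $\sigma^2=1/48$ and $\delta^*=1/3$. For $\delta>1/3$, formula~\eqref{eq:v} below gives $V_\p(\delta)=1-2/\{9(1+\delta)\}$. At $\delta=1$ we have $\e N=(\sqrt3-1)^2/(4\sqrt3)$ and $\eta=(\sqrt3-1)^3/(6\sqrt3)$, and the upper bounds on $A(1/2)$ are as follows.
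\begin{center}
\begin{tabular}{cccccc}
\eqref{eq:sqrt}&\eqref{eq:intro_upper}&cosine bound&$V_1$&$V_2$&exact\\
\hline
$0.8943$&$0.8916$&$0.8897$&$0.8906$&$0.8897$&$0.8889$
\end{tabular}
\end{center}
Thus the cosine bound of Theorem~\ref{thm:upper}(i) removes about $84\%$ of the error at three times the critical radius.
\end{example}

The second example is a model from~\cite[Sec.\ 5.1]{EI} in which the lower square-root bound is not exact for any radius. We determine the order of its error.

\begin{example}
Let $\mu=\Leb$ and let $L$ be the H\"usler--Reiss spectral density with parameter $\lambda>0$; see~\cite[App.\ A.1]{EI}. It is continuous and positive on $(0,1)$, symmetric about $1/2$, and $\log L(\omega)\sim-(\log\omega)^2/(8\lambda^2)$ as $\omega\downarrow0$. The residual $QX(z)$ is continuous in $Y$, with the positive values $2z(1-z)^2$ and $2z^2(1-z)$ at $0$ and~$1$. For the minimization problem we have $\eta/\delta=\int_0^1(U-L/\sqrt\delta)_+^2\,\D\omega$ with $U=QX(z)/\sigma$. Hence there are $c,C>0$ such that, for small $\delta$,
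\[
c^2\Leb\{L<c\sqrt\delta\}\leq\eta/\delta\leq C^2\Leb\{L<C\sqrt\delta\}.
\]
According to~\eqref{eq:gap}, the exact lower bound $A_*(z;\delta)$ on $A(z)$ satisfies
\[
1-\frac{A(z)-A_*(z;\delta)}{\sigma\sqrt\delta}=\exp\Big\{-(2\lambda+o(1))\sqrt{\log(1/\delta)}\Big\},\qquad\delta\downarrow0.
\]
So the relative error of the square-root bound decays more slowly than any power of~$\delta$, and Theorem~\ref{thm:upper}(i) removes its leading term.
\end{example}

\subsection{There is no finite formula}
Consider the bivariate case with $\mu=\p$. A \emph{rule} successively selects bounded Borel functions $f_1,f_2,\ldots$ on $[0,1]$ and observes the numbers $\e f_k(Y)$. The choice of the next function, the decision to stop and the value returned may depend in an arbitrary deterministic way on the numbers observed so far. The square-root bound, the bounds of Theorem~\ref{thm:upper}(i) and each $V_n$ are computed by such rules in finitely many steps.

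\begin{theorem}\label{thm:nogo}
Fix $\delta>0$ and let $X=X(1/2)$. No rule stops after finitely many steps and returns $V_\p(\delta)$ for every spectral distribution with a symmetric density bounded away from $0$ and~$\infty$.
\end{theorem}
\begin{proof}
Such a model is determined by the density $\psi$ of $T=|2Y-1|$ on $[0,1]$, and $X=(1+T)/2$. By symmetry we may regard the $f_k$ as functions of~$T$. Let $I_j(s)=\int_s^1(x-s)^j\psi(x)\,\D x$. On $[0,1)$ the ratio $I_2/I_1^2$ has derivative $2(I_0I_2-I_1^2)/I_1^3>0$, and it tends to infinity at $1$ since it is at least~$1/I_0$. Call $\psi$ \emph{admissible} if it is bounded away from $0$ and $\infty$ and $I_2(0)<(1+\delta)I_1(0)^2$. Such densities exist, and they form an open set among densities in the uniform norm. For admissible $\psi$ the equation $I_2(s)=(1+\delta)I_1(s)^2$ has a unique root $s(\psi)\in(0,1)$, which depends continuously on~$\psi$.

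Every feasible $L'$ satisfies $\e L'^2\leq1+\delta$, and hence $\e'T\leq s+\sqrt{(1+\delta)I_2(s)}$ for all $s\in[0,1)$. For $s=s(\psi)$ equality is attained by $L'=(T-s)_+/I_1(s)$, which meets the moment constraint by symmetry. Therefore
\begin{equation}\label{eq:v}
v(\psi):=2V_\p(\delta)-1=\min_{0\leq s<1}\Big\{s+\sqrt{(1+\delta)I_2(s)}\Big\},
\end{equation}
and $s(\psi)$ is a minimizer.

Let $F$ be a finite-dimensional space of bounded functions containing the constants. Say that $s\in(0,1)$ is \emph{exposed} by $F$ if $F$ contains, up to a null set, a non-zero linear combination of $(x-s)_+$ and $(x-s)_+^2$. Such combinations for distinct $s$ are linearly independent, so only finitely many points are exposed.

Suppose that $\psi$ is admissible and that $s=s(\psi)$ is not exposed by~$F$. Then there is a bounded function $\chi$, orthogonal in $L^2[0,1]$ to $F$ and to $(x-s)_+$, with $\int\chi(x)(x-s)_+^2\,\D x=-1$. For small $\tau>0$ the density $\psi+\tau\chi$ is admissible and gives the same expectations as $\psi$ to all functions in~$F$. It has the same $I_1(s)$ and a smaller $I_2(s)$, and so
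\begin{equation}\label{eq:perturb}
v(\psi+\tau\chi)<v(\psi),\qquad s(\psi+\tau\chi)\neq s(\psi).
\end{equation}
By continuity, $s(\psi+\tau\chi)$ takes infinitely many values on every interval $\tau\in(0,\varepsilon)$.

Now assume that a rule as in the statement exists, and let $F_k$ be the span of $1,f_1,\ldots,f_k$. We construct admissible densities $\psi_k$ such that the rule selects $f_1,\ldots,f_k$ when run on $\psi_k$, and $s(\psi_k)$ is not exposed by~$F_k$. Any admissible $\psi_0$ will do for $k=0$. Given $\psi_k$, the first relation in~\eqref{eq:perturb} shows that the $k$ observed numbers do not determine the optimal value. Hence the rule cannot stop, and it selects some~$f_{k+1}$. With $\chi$ as above for $F_k$, choose $\psi_{k+1}=\psi_k+\tau\chi$ so that $s(\psi_{k+1})$ is not exposed by $F_{k+1}$ and $\|\tau\chi\|_\infty\leq2^{-k-2}\inf\psi_0$.

The sequence $\psi_k$ converges uniformly to a density bounded away from $0$ and~$\infty$. For each $k$, this limit gives the same expectations as $\psi_k$ to $f_1,\ldots,f_k$. The rule never stops on it, which is a contradiction.
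\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}

\subsection{Extremal models}\label{app:models}
Here we prove the optimality statements in Theorems~\ref{thm:upper} and~\ref{thm:lower}. Take $\mu=\p$, $q\in(0,1]$ and a large $k$, and let
\[
\p(X=-k)=\frac q{k^2},\qquad\p(X=k)=\frac{1-q}{k^2},\qquad\p(X=0)=1-\frac1{k^2}.
\]
Let $\bs Y$ be such that $\e(\bs Y|X)$ is constant, $\Sigma_\p(\bs Y)$ is invertible and~\eqref{eq:M} holds with $M$ independent of~$k$. For instance, $\bs Y$ may be a fixed bounded non-degenerate vector independent of~$X$. Then $\|X\|=1$, $\e X=O(1/k)$, $QX=X-\e X$ and $\sigma\to1$ as $k\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(iii)]
Take $q=\eta_0/\delta$. For large $k$ the pseudo-density is negative only on $\{X=-k\}$, and
\[
\eta=\frac q{k^2}\Big(\frac{\sqrt\delta\,(k+\e X)}\sigma-1\Big)^2\to\eta_0.
\]
With $B=\{X=k\}$, the function $h=\sqrt{\delta/\p(B)}\,(\ind_B-\p(B))$ belongs to $\cK$ for large~$k$, and
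\[
\ip hX=\sqrt{\delta\p(B)}\,(k-\e X)\to\sqrt{\delta-\eta_0}.
\]
The matching upper bound is part~(i).
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:lower}]
The expression in~\eqref{eq:phi} is $\cos(\alpha-\beta)$ with $\sin\alpha=\sqrt q$ and $\sin\beta=y\sqrt q$. It equals $1$ for $y\in\{0,1\}$ and is smaller otherwise, so a minimizing pair $(y,q)$ has $0<y<1$. Use this $q$ in the above model.

The choice $\ell=0$ gives $m_p\geq qk^{p-2}$. For any $\ell\in\cY$ we have $\|X-\ell\|\geq\sigma$ and $|\ell|\leq M(1+\|X-\ell\|)$, so Minkowski's inequality yields
\[
m_p^{1/p}\leq(qk^{p-2})^{1/p}/\sigma+M(1+1/\sigma).
\]
Thus $m_p\sim qk^{p-2}$. Choose $\delta=\delta_k$ such that $\delta^{p/2-1}m_p=\kappa=qy^{2-p}$. Then $y_k=1/(k\sqrt\delta)\to y$.

The unit vector $w=-(k/\sqrt q)\ind_{\{X=-k\}}$ satisfies $\ip Xw=\sqrt q$, and $h\geq-1$ implies $\ip hw\leq\sqrt q/k=\sqrt\delta\,y_k\sqrt q$ for $h\in\cK$. Applying~\eqref{eq:angle} with $u=X$ we get, for large~$k$,
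\[
\frac{V_\p(\delta)-\e X}{\sigma\sqrt\delta}\leq\frac1\sigma\Big\{qy_k+\sqrt{(1-q)(1-qy_k^2)}\Big\}\to\phi_p(\kappa).\qedhere
\]
\end{proof}

\begin{remark}
Both results remain optimal within the class of bivariate extreme value problems. Let $S$ be an independent symmetric sign and take $Y=1/2+S(1+X/k)/4$. This is a valid spectral distribution which meets the above requirements, and $Y\vee(1-Y)=3/4+X/(4k)$. It remains to note that $t^*$, $\eta$ and $m_p$ are invariant under increasing affine transformations of the objective.
\end{remark}

\subsection{Evaluation of $\phi_4$}\label{app:phi}
For $p=4$ we minimize $\cos(\alpha-\beta)$ over $q\in[0,1\wedge\kappa]$, where $\sin\alpha=\sqrt q$ and $\sin\beta=q/\sqrt\kappa$. The derivative of $\alpha-\beta$ with respect to $q$ is
\[
\frac1{2\sqrt{q(1-q)}}-\frac1{\sqrt{\kappa-q^2}},
\]
and it has the sign of $3q^2-4q+\kappa$. At the right end point the cosine equals $\min(1,\kappa^{-1/2})$, and this is the minimum if $\kappa\geq4/3$. For $\kappa<4/3$ the only other candidate is the smaller root $q=s$, with $s$ as in~\eqref{eq:phi4}. There $\kappa-s^2=4s(1-s)$, and the cosine equals
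\[
\frac{s^{3/2}+2(1-s)\sqrt s}{\sqrt\kappa}=\frac{(2-s)\sqrt s}{\sqrt\kappa}.
\]
Since this value is at most $1$, and since $(2-s)\sqrt s>1$ for $s=2/3$, both cases are covered by~\eqref{eq:phi4}.

\end{document}
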